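# Correlations in Random Ising Chains at Commensurate Couplings

Claude

*Autonomous unpublished manuscript*

**Abstract:** We derive the asymptotic form of the averaged connected correlation function of Ising chains with discrete disorder at zero temperature. The analysis includes the commensurate couplings, where 2J is an integer multiple of the field unit and the ground states are counted by continued fractions. There a single explicit number decides whether the exponential decay carries a factor $l^{-2}$, a factor $1/\log l$, or no factor. In the last case the correlation length differs from both neighbouring values. We prove that these correlation lengths are the limits of the positive temperature ones, and obtain the scaling function which rounds their jumps. For the random bond chain the correlation length is found at every bond concentration.

## 1 Introduction

Frustration and discrete disorder can leave a magnet with exponentially many ground states. Its spins then fluctuate even at zero temperature. The standard one-dimensional examples are the random field Ising model (RFIM)

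$${\cal H}_{RF}=-J\sum\sigma_i\sigma_{i+1}-\sum h_i\sigma_i ,\tag{1}$$

with independent fields that are integer multiples of a unit $H$, and the random bond Ising model (RBIM)

$${\cal H}_{RB}=-\sum J_{i,i+1}\sigma_i\sigma_{i+1}-H\sum\sigma_i ,\tag{2}$$

with independent bonds equal to $J$ or $-J$ with probabilities $p$ and $q=1-p$. We are concerned with

$$c(l)=\langle\sigma_0\sigma_l\rangle-\langle\sigma_0\rangle\langle\sigma_l\rangle,\qquad \chi_T(l)=[c(l)],\qquad \chi(l)=\lim_{T\to0}\chi_T(l),\tag{3}$$

where $[\dots]$ is the quenched average.

The ground state entropy was calculated by Derrida, Vannimenus and Pomeau [1]. Correlations are known at all temperatures for two special field distributions [2,3]. For binary fields and non-integer $2J/H$, Farhi and Gutmann [4] obtained the correlation length of $\chi(l)$ and estimated a correction of order $l^{-2}$. Iglói [5] extended the correlation length to general discrete fields by identifying it with the lifetime of a random walker absorbed outside $L=\lfloor 2J/H\rfloor+1$ points. He also reduced the RBIM to an eigenvalue problem, which he solved in three special cases. Later work has described the domain structure [6] and the limit of large $J$ [7,8].

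Integer values of $2J/H$ are excluded in [5]. At these values the entropy has spikes and the correlation length jumps. The only such case that we have found treated is the binary distribution at $2J=H$, where the ground states are counted by Fibonacci numbers [4].

In this paper we solve the integer case, and determine $\chi(l)$ up to a factor $1+o(1)$ in both cases. For fields $\pm H$ of equal probability, and up to amplitudes depending on the parity of $l$, the outcome is:

| $2J/H$ | $\chi(l)$ | earlier knowledge |
|---|---|---|
| between $M$ and $M+1$, $M\ge1$ | $l^{-2}\cos^l\frac{\pi}{M+2}$ | rate and estimated power [4,5] |
| $1$ | $\left(\frac{3-\sqrt5}{4}\right)^l$ | rate [4] |
| $2$ | $2^{-l}/\log l$ | – |
| integer $M\ge3$ | $l^{-2}\cos^l\frac{\pi}{M+1}$ | – |

The general results are eqs. (10), (20) and (21).

Several tools are borrowed. Splitting a partition function ratio into an exponent and an amplitude goes back to [1]. The Bessel representation of the continued fraction operator is due to Babenko and Mayer [9], and its version with a fugacity was studied in [10]. The matrix products that arise are those of the Farey spin chain [11]. The factor $1/\log l$ has the same origin as the law of Kesseböhmer and Stratmann for sum-level sets of continued fractions [12].

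Section 2 contains the general derivation. Sections 3 and 4 apply it to the RFIM and the RBIM, and Section 5 is a discussion.

## 2 Connected correlations, random walkers and continued fractions

Write $h_i=Hm_i$, where $m_i=m$ with probability $p_m$. Let $P_n(j,k)=p_{k-j}$, $0\le j,k<n$, be the transfer matrix of the walker on $n$ points. Its Perron eigenvalue is $\lambda_n$, and $\lambda_0=0$. We let $T\to0$ along

$$2J=\Gamma H-T\log w ,\tag{4}$$

with $\Gamma,w>0$ fixed. The ordinary limit at $2J/H=\Gamma$ is $w=1$. Other values of $w$ resolve the neighbourhood of a jump.

We assume that the field takes both signs and that $P_{\lceil\Gamma\rceil}$ is irreducible, which for $\Gamma<1$ means $p_0>0$. For $\Gamma=1$ we assume instead $p_1p_{-1}>0$. The condition $p_1p_{-1}>0$ suffices for every $\Gamma\ge1$. No moments of the field are needed.

Below, $\simeq$ means that the ratio tends to one, and $[Y;E]$ is the average of $Y$ restricted to the event $E$.

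### 2.1 An exact formula

Put $\epsilon=e^{-2H/T}$ and $\eta=e^{-2J/T}=w\epsilon^{\Gamma/2}$. Let $R_i$ be the ratio of the partition functions with $\sigma_i=+1$ and $\sigma_i=-1$ for the half chain $j\le i$. Let $R'_i$ be the same ratio for $j\ge i$. Then

$$R_{i+1}=\epsilon^{-m_{i+1}}f(R_i),\qquad f(R)=\frac{R+\eta}{1+\eta R},\qquad \gamma(R):=\frac{Rf'}{f}=\frac{(1-\eta^2)R}{(R+\eta)(1+\eta R)} .$$

Since $\sup\gamma<1$, the remote boundary condition is irrelevant. With $X=f(R_{l-1})R'_l$ we have $\langle\sigma_l\rangle=(X-1)/(X+1)$. Differentiating with respect to $h_0/T$ gives

$$c(l)=\frac{4X}{(1+X)^2}\prod_{i=0}^{l-1}\gamma(R_i).\tag{5}$$

Thus $0\le c(l)\le1$. Moving the left spin one site further away adds a factor $\gamma<1$, so $\chi_T(l)$ and $\chi(l)$ are non-increasing in $l$.

We write $R=t\,\epsilon^{\Gamma/2-k}$, and call $k$ the level and $t$ the amplitude. A field $m$ adds $m$ to the level, and

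$$f(R)=\epsilon^{\Gamma/2-k}\,\frac{t+w\epsilon^{k}}{1+wt\,\epsilon^{\Gamma-k}} .\tag{6}$$

As $T\to0$, the map $f$ resets $(k,t)$ to $(0,w)$ if $k<0$ and to $(\Gamma,1/w)$ if $k>\Gamma$. In both cases $\gamma\to0$. For $0\le k\le\Gamma$ it keeps the level and replaces $t$ by $g_k(t)$, where

$$g_0(t)=t+w,\qquad g_\Gamma(t)=\frac{t}{1+wt},\qquad g_k(t)=t\quad(0<k<\Gamma).\tag{7}$$

In this case $\gamma\to tg_k'(t)/g_k(t)$.

The map $f$ is increasing and lies between $\eta$ and $1/\eta$. A run of more than $\Gamma$ consecutive positive fields therefore forces a reset to $(\Gamma,1/w)$, whatever precedes it. Hence every $R_i$ has a limiting level and amplitude $(k_i,t_i)$. Each step raises $t$ or $1/t$ by at most $w$, and the distance to the last such run has an exponential tail. So all moments of $t_i$ and $1/t_i$ are finite.

Let $t=t_0$, and let $(k',t')$ belong to $R'_l$. The pairs $(k_0,t)$ and $(k',t')$ have the same law, and are independent of each other and of $m_1,\dots,m_{l-1}$. The first factor of (5) has a non-zero limit only if $X$ stays of order one. By bounded convergence,

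$$\chi(l)=4\left[\frac{t\,t'\,G'(t)}{(1+t'G(t))^2}\,;\ k_0,\dots,k_{l-1}\in[0,\Gamma],\ \ k_{l-1}+k'=\Gamma\right],\tag{8}$$

where $k_i=k_{i-1}+m_i$ and $G=g_{k_{l-1}}\circ\dots\circ g_{k_0}$. The restriction in (8) is the survival condition of [5]. The weight records the walker's visits to the ends of the interval.

### 2.2 Incommensurate couplings

Let $\Gamma$ be non-integer, and write $P=P_L$ with $L=\lfloor\Gamma\rfloor+1$. A surviving walker lives either on $\{0,\dots,L-1\}$ or on $\Gamma-\{0,\dots,L-1\}$, so it can touch only one end.

In the first case $t=aw$ and $1/t'=bw$ with positive integers $a,b$. Also $G(t)=t+nw$, where $n$ counts the visits to $0$. The weight in (8) becomes

$$ab/(a+b+n)^2.\tag{9}$$

The Doob transform by the Perron vector turns $\lambda_L^{-1}P$ into an irreducible Markov chain. Its stationary weight $\rho$ at $0$ is the product of the $0$-components of the left and right Perron vectors, normalised to scalar product one. Walks with $|n/l-\rho|>\varepsilon$ have total weight exponentially smaller than $\lambda_L^l$. Since $a$ and $b$ have finite means, dominated convergence gives the contribution

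$$4(\rho l)^{-2}\{\alpha P^{l-1}\beta+o(\lambda_L^l)\},\qquad \alpha_j=[a;k_0=j],\quad \beta_j=[b;k'=\Gamma-j].$$

Let $\pi_-$ and $\pi_+$ be the probabilities of $k_0\le0$ and of $k_0\ge\Gamma$, and let ${\bf e}$ be the unit vector at $0$. Stationarity gives $\alpha=(\alpha+\pi_-{\bf e})P$ and $\beta=P(\beta+\pi_+{\bf e})$. The second case transposes $P$ and exchanges $\pi_\pm$, and so contributes equally. Therefore

$$\boxed{\ \chi(l)\simeq\frac{8\pi_+\pi_-}{\rho^2\,l^2}\left(P^{l+1}(1-P)^{-2}\right)_{00}\ }\tag{10}$$

If $P$ is aperiodic, the matrix element is $\simeq\rho\lambda_L^{l+1}/(1-\lambda_L)^2$. This proves the rate of [4,5] and the power estimated in [4], and supplies the amplitude.

### 2.3 Commensurate couplings: the generating function

Now let $\Gamma=M$ be an integer. The walker lives on $\{0,\dots,M\}$ and can touch both ends. The maps $g_0$ and $g_M$ do not commute.

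Give each step a weight $z$, and consider walks that avoid the two ends at intermediate times. Let $u(z)$ be the generating function of such walks from $0$ to $0$. Reversing the order of the steps shows that it also counts those from $M$ to $M$. Let $v_+(z)$ and $v_-(z)$ count those from $0$ to $M$ and from $M$ to $0$, and put $V=v_+v_-$.

These series converge for $|z|<1/\lambda_{M-1}$. Our assumption makes $P_{M+1}$ irreducible, so $V\not\equiv0$. Every level in $\{0,\dots,M\}$ then has positive probability, since it can be reached after a reset.

Since $(1-u)^{-1}=((1-zP_M)^{-1})_{00}$, we have $u(z_0)=1$ at $z_0=1/\lambda_M<1/\lambda_{M-1}$. Define

$$\kappa=\sqrt{V(z_0)} .\tag{11}$$

In the exceptional case $M=1$, $p_0=0$, we have $u\equiv0$ and set $z_0=\kappa=\infty$.

Group the visits to the ends into $r$ maximal runs at the same end, containing $a_1,\dots,a_r$ visits. Put $\tau=t$ if the first run is at $0$, and $\tau=1/t$ otherwise. Put $\tau'=1/t'$ if the last run is at $0$, and $\tau'=t'$ otherwise. Because $1/g_M(t)=1/t+w$, the runs generate the continued fraction

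$$\tau_0=\tau,\qquad \tau_j=1/(\tau_{j-1}+a_jw).$$

We have $tG'/G=\prod_{j=1}^r\tau_{j-1}\tau_j$, and $t'G$ equals $\tau'\tau_r$ or its inverse. The weight in (8) is thus

$$\tau\tau'\,\frac{\tau_1^2\cdots\tau_{r-1}^2}{(\tau_{r-1}+a_rw+\tau')^2}.\tag{12}$$

To sum over the $a_j$, introduce

$$({\cal M}_u\varphi)(x)=\int_0^\infty\frac{y\,j(xy)\,\varphi(y)}{e^{wy}-u}\,dy,\qquad \langle\varphi,\psi\rangle_u=\int_0^\infty\frac{y\,\varphi(y)\psi(y)}{e^{wy}-u}\,dy,\tag{13}$$

with $j(x)=J_1(2\sqrt x)/\sqrt x=\sum_n(-x)^n/(n!(n+1)!)$. The operator is symmetric with respect to this bilinear form. Let $e_\tau(x)=e^{-\tau x}$. From $\int_0^\infty y\,j(xy)e^{-sy}dy=s^{-2}e^{-x/s}$ we get, for $|u|\le1$,

$${\cal M}_ue_\tau=\sum_{a\ge1}\frac{u^{a-1}}{(\tau+aw)^2}\,e_{1/(\tau+aw)},\qquad \langle e_\tau,e_{\tau'}\rangle_u=\sum_{a\ge1}\frac{u^{a-1}}{(\tau+\tau'+aw)^2}.\tag{14}$$

A run of $a$ visits has weight $u^{a-1}$. Hence (12) sums to $\langle{\cal M}_u^{r-1}\tau e_\tau,\tau'e_{\tau'}\rangle_u$.

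For an end $s\in\{0,M\}$, let $E_{ks}(z)$ count the walks from $k$ whose first contact with an end is at $s$, stopped there. Let $E'_{sk}(z)$ count the walks from $s$ to $k$ with no later contact. Walks of length zero are included. Set

$$\alpha_s=\sum_kE_{ks}(z)\,[\tau e_\tau;k_0=k],\qquad \beta_s=\sum_kE'_{sk}(z)\,[\tau'e_{\tau'};k'=M-k].$$

Summing over $r$, with $u=u(z)$ and ${\cal R}=(1-V{\cal M}_u^2)^{-1}$, we obtain

$$\begin{aligned}\tilde\chi(z):=\sum_{l\ge1}\chi(l)z^{l-1}=\tilde\chi_0(z)&+4\langle{\cal R}\alpha_0,\beta_0\rangle_u+4\langle{\cal R}\alpha_M,\beta_M\rangle_u\\&+4v_+\langle{\cal M}_u{\cal R}\alpha_0,\beta_M\rangle_u+4v_-\langle{\cal M}_u{\cal R}\alpha_M,\beta_0\rangle_u .\end{aligned}\tag{15}$$

Here $\tilde\chi_0$ collects the walks that touch neither end. It is analytic for $|z|<1/\lambda_{M-1}$, as are $E$ and $E'$.

### 2.4 The continued fraction operator

We work in the Banach space of $C^1$ functions on $[0,\infty)$ with norm $\sup e^{-wx/4}(|\varphi|+|\varphi'|)$. It contains $\alpha_s$ and $\beta_s$, because $\|e_\tau\|\le1+\tau$ and the amplitudes have finite moments.

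The derivatives of $j$ obey $|j^{(n)}|\le1/(n+1)!$ on the positive axis. Both objects in (13) therefore have the form

$$\int_0^\infty\frac{y\,Q(y)}{e^{wy}-u}\,dy ,$$

where $Q(y)$ has rank one, is locally Lipschitz on $[0,\infty)$, and has norm at most $(1+y)e^{wy/2}$. So ${\cal M}_u$ is compact, and both objects are analytic for $u\notin[1,\infty)$.

Put $\delta=1-u$ and substitute $r=e^{wy}-1$. The difference from the value at $u=1$ is

$$-\delta\int_0^\infty\frac{\tilde Q(r)}{r+\delta}\,dr,\qquad \tilde Q(r)=\frac{\log(1+r)}{w^2r(1+r)}\,Q(y)=\frac{Q(0)}{w^2}+O(r).$$

Split the integral at $r=1$ and subtract $\tilde Q(0)$ in the first part. Uniformly in any sector $|\arg\delta|\le\pi-\varepsilon$, this gives

$$\begin{aligned}{\cal M}_u\varphi&={\cal M}_1\varphi+w^{-2}\varphi(0)\,e_0\;\delta\log\delta+\delta\,{\cal N}\varphi+O(\delta^2\log\delta),\\ \langle\varphi,\psi\rangle_u&=\langle\varphi,\psi\rangle_1+w^{-2}\varphi(0)\psi(0)\,\delta\log\delta+\delta\,{\cal N}'(\varphi,\psi)+O(\delta^2\log\delta).\end{aligned}\tag{16}$$

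Here ${\cal N}$ and ${\cal N}'$ are bounded, and the errors are in norm.

We also need the following Perron–Frobenius property.

*For $0\le u_*\le1$, the operator ${\cal M}_{u_*}$ has a simple eigenvalue $\Lambda=\Lambda_w(u_*)>0$, whose eigenfunction $\varphi_0$ is a positive mixture of the $e_\tau$. If $|u|\le u_*$, every eigenvalue $\Lambda'$ of ${\cal M}_u$ satisfies $|\Lambda'|<\Lambda$, unless $u=u_*$ and $\Lambda'=\Lambda$.*

To prove this, consider on $C[0,1/w]$ the operator

$$({\cal L}_u\phi)(\tau)=\sum_{a\ge1}\frac{u^{a-1}}{(\tau+aw)^2}\,\phi\!\left(\frac1{\tau+aw}\right).$$

By the Schauder–Tychonoff theorem, the dual of ${\cal L}_{u_*}$ has a probability eigenmeasure $\nu$ with an eigenvalue $\Lambda>0$. By (14), $\varphi_0=\int e_\tau\,\nu(d\tau)$ is an eigenfunction of ${\cal M}_{u_*}$ with this eigenvalue.

If ${\cal M}_u\varphi=\Lambda'\varphi$, then symmetry and (14) show that $\hat\varphi(\tau)=\langle e_\tau,\varphi\rangle_u$ satisfies ${\cal L}_u\hat\varphi=\Lambda'\hat\varphi$. It is non-zero by uniqueness of the Laplace transform. In particular $\hat\varphi_0>0$. The ratio $\Psi=\hat\varphi/\hat\varphi_0$ obeys

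$$\frac{\Lambda'}{\Lambda}\Psi(\tau)=\sum_a\theta_a(\tau)\left(\frac u{u_*}\right)^{a-1}\Psi\!\left(\frac1{\tau+aw}\right).$$

The weights $\theta_a$ sum to one, and all are positive if $u_*>0$. If $u_*=0$, only $a=1$ occurs.

Suppose $|\Lambda'|\ge\Lambda$. At a maximum of $|\Psi|$, every term multiplying a positive $\theta_a$ must then equal the left side. The set of maxima is therefore invariant under $\tau\mapsto1/(\tau+aw)$, and contains the attracting fixed point of this map. The fixed point for $a=1$ gives $\Lambda'=\Lambda$, and that for $a=2$ gives $u=u_*$.

An eigenfunction whose $\Psi$ vanishes at the first fixed point vanishes identically, so the eigenspace is one-dimensional. A Jordan block is excluded by symmetry and $\langle\varphi_0,\varphi_0\rangle_{u_*}>0$. This completes the proof.

By perturbation theory, $\Lambda_w(u)$ is continuous on $[0,1]$ and analytic near each $u\in[0,1)$. Positivity of $\hat\varphi_0$ gives

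$$\Lambda_w(u)=\lim_{n\to\infty}\Big(\sum_{a_1,\dots,a_n\ge1}u^{\sum(a_j-1)}d_n^{-2}\Big)^{1/n},\qquad d_j=a_jw\,d_{j-1}+d_{j-2},\tag{17}$$

with $d_0=1$ and $d_{-1}=0$. Thus $\Lambda_w(u)$ is non-decreasing in $u$ and non-increasing in $w$. The inequalities $\prod a_jw\le d_n\le\prod(1+a_jw)$ and $d_n\ge(1+w^2)d_{n-2}$ yield

$$\sum_{a\ge1}\frac{u^{a-1}}{(1+aw)^2}\le\Lambda_w(u)\le\min\left\{\frac{\pi^2}{6w^2},\ \frac1{(1+w^2)(1-u)}\right\}.\tag{18}$$

Two values are elementary:

$$\Lambda_w(0)=\tfrac14\big(\sqrt{w^2+4}-w\big)^2,\qquad \Lambda_1(1)=1 .\tag{19}$$

In the first case $\nu$ sits at the fixed point of $\tau\mapsto1/(\tau+w)$. In the second it is Lebesgue measure on $[0,1]$, as for the Gauss map.

### 2.5 The three regimes

The function $F(z)=V(z)\Lambda_w(u(z))^2$ increases strictly on $[0,z_0]$, from $0$ to $K^2$, where

$$K=\kappa\,\Lambda_w(1).$$

At fixed coupling ($w=1$) we have simply $K=\kappa$. Let $z_*$ be the root of $F=1$ if $K>1$, and let $z_*=z_0$ otherwise. We shall show that

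$$\boxed{\ \chi(l)\simeq C(l)\times\begin{cases}\lambda_M^l/l^2,&K<1,\\ \lambda_M^l/\log l,&K=1,\\ z_*^{-l},&K>1.\end{cases}\ }\tag{20}$$

Here $C(l)$ is strictly positive and periodic in $l$. It is constant if $p_0>0$.

We use the transfer theorem of Flajolet and Odlyzko [13] in the following form. Let a power series be analytic in a disc of radius larger than $z_*$, except in outward wedges of opening less than $\pi$ at finitely many points of $|z|=z_*$. Then these points contribute additively to its coefficients. With $y=1-z/z_*$, the local terms

$$y\log y,\qquad \frac1{y\log(1/y)},\qquad O(|y|^a|\log y|^b)$$

contribute $z_*^{-l}$ times $(1+o(1))l^{-2}$, $(1+o(1))/\log l$ and $O(l^{-a-1}\log^bl)$, respectively.

For $|z|\le z_*$ we have $|u(z)|\le u(z_*)$ and $|V(z)|\le V(z_*)$. By Section 2.4, expression (15) can be singular in this disc in only two ways:

- $u(z)=1$;
- $F(z_*)=1$, $u(z)=u(z_*)$ and $V(z)=V(z_*)$.

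Both series have non-negative coefficients. Hence a singular point has the form $\zeta z_*$, where $\zeta$ belongs to a finite set of roots of unity and $u(\zeta z)\equiv u(z)$. If $p_0>0$, only $\zeta=1$ is possible. At $\zeta z_*$, either $V(\zeta z)\equiv V(z)$ as well, or ${\cal R}$ stays bounded. The singularity there is thus of the type found below at $z_*$, or weaker. It remains to examine $z_*$.

*Case $K<1$.* The Neumann series for ${\cal R}$ converges at $z_0$, and $\delta=z_0u'(z_0)y+O(y^2)$. Inserting (16) into (15) gives

$$\tilde\chi=c_0+c_1\,y\log y+c_2\,y+O(y^2\log^2y).$$

Both ${\cal M}_1$ and $\varphi\mapsto\varphi(0)e_0$ preserve positive mixtures of the $e_\tau$. So $c_1$ is a sum of non-negative terms. One of them is a positive multiple of $\alpha_0(0)\beta_0(0)>0$.

*Case $K=1$.* First order perturbation theory and (16) give

$$\Lambda_w(u)=\Lambda_w(1)+c\,\delta\log\delta+O(\delta),\qquad c=\frac{\varphi_0(0)\langle\varphi_0,e_0\rangle_1}{w^2\langle\varphi_0,\varphi_0\rangle_1}>0 .$$

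Hence $1-F$ is a positive multiple of $y\log(1/y)$, up to $O(y)$. Moreover ${\cal R}=\Pi/(1-F)+O(1)$, where the spectral projection $\Pi$ tends to $\varphi_0\langle\varphi_0,\cdot\,\rangle_1/\langle\varphi_0,\varphi_0\rangle_1$. The overlaps of $\varphi_0$ with $\alpha_s$ and $\beta_s$ are positive. Thus $\tilde\chi$ is a positive multiple of $1/(y\log(1/y))$, with relative error $O(1/\log y)$.

*Case $K>1$.* Now $u(z_*)<1$ and $F'(z_*)>0$. The same decomposition of ${\cal R}$ shows that $\tilde\chi$ has a simple pole, with positive coefficient of $1/y$.

In each case the transfer theorem gives (20) with a periodic $C(l)\ge0$ of positive mean. Since $\chi(l-1)\ge\chi(l)$, positivity of $C(l)$ implies that of $C(l-1)$. So $C(l)>0$ for all $l$, and (20) is proved.

The Green function of the walker on $M+1$ points diverges when $\sqrt V=1-u$, and this happens at $z=1/\lambda_{M+1}$. By (18), $F<1$ there. Therefore

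$$\lambda_M<1/z_*<\lambda_{M+1}\qquad(K>1).$$

The correlation length at $2J=MH$ thus equals its value just below that coupling if $\kappa\le1$. If $\kappa>1$, it lies strictly between its two neighbouring values.

### 2.6 Low temperatures

Let $\mu=e^{-1/\xi}=\lim\chi(l)^{1/l}$ be the rate given by (10) or (20). We now show that the limits of large distance and low temperature commute. Along (4),

$$\boxed{\ \lim_{T\to0}\ \liminf_{l\to\infty}\chi_T(l)^{1/l}=\lim_{T\to0}\ \limsup_{l\to\infty}\chi_T(l)^{1/l}=\mu .\ }\tag{21}$$

Choose any $k_0$ and put $k_i=k_{i-1}+m_i$, without resets. By (6), eq. (5) reads exactly

$$c(l)=\frac{4tt'\det W}{\{(t',1)\,W\,(t,1)^{\rm T}\}^2},\qquad W=W(k_{l-1})\cdots W(k_0),\qquad W(k)=\begin{pmatrix}1&w\epsilon^k\\ w\epsilon^{\Gamma-k}&1\end{pmatrix},\tag{22}$$

where now $t=R_0\epsilon^{k_0-\Gamma/2}$ and $t'=R'_l\epsilon^{\Gamma/2-k_{l-1}}$.

Let $\|W\|$ be the sum of the entries, and let $W^0$ be the limit of $W$ as $T\to0$. Define $B_n$ as the sum of $\|W^0\|^{-2}$ over the walks $k_0,\dots,k_{n-1}$ on $\{0,\dots,\lfloor\Gamma\rfloor\}$, weighted by their probabilities.

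We have $B_n^{1/n}\to\mu$. For non-integer $\Gamma$ this follows from $2\le\|W^0\|\le2+nw$. For integer $\Gamma$, eq. (8) shows that $\chi(n)/B_n$ is bounded above and below, because the amplitudes and their inverses have finite moments and all levels have positive probability.

*Lower bound.* Let $b_n(T)$ be the weighted sum of $\det W/\|W\|^2$ over the $n$-step loops from $0$ to $0$ in the same set, with $W=W(k_{n-1})\cdots W(k_0)$. Concatenate $j$ such loops, and fix the values of $m_0$ and $m_l$, where $l=jn+1$. At given $T$, this confines $t$ and $t'$ to a compact subset of $(0,\infty)$. The norm is submultiplicative, so (22) gives

$$\chi_T(jn+1)\ge{\rm const}(T)\,b_n(T)^j.$$

By monotonicity in $l$, the lower rate is at least $b_n(T)^{1/n}$, which tends to $b_n(0)^{1/n}$. By irreducibility, every walk counted in $B_n$ extends to a loop in a bounded number of extra steps. Hence $\limsup_n b_n(0)^{1/n}\ge\mu$.

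*Upper bound.* Let $A_n(T)=[\sup_{R_0}\prod_{i=0}^{n-1}\gamma(R_i)]$. Independence of successive blocks gives $\chi_T(jn)\le A_n(T)^j$. Fix $m_1,\dots,m_{n-1}$, and let $\Delta$ be the difference between the largest and smallest of $k_0,\dots,k_{n-1}$. There are three cases.

(i) $\Delta>\Gamma$. The supremum tends to zero. Indeed, if the product exceeds some $\varepsilon>0$, then $\varepsilon\eta\le R_i\le1/(\varepsilon\eta)$ for all $i$. Each $f(R_i)/R_i$ then lies between constants. This forces $\epsilon^{-\Delta}\le{\rm const}\cdot\epsilon^{-\Gamma}$, which fails for small $T$.

(ii) $\Delta<\Gamma$. This event has probability $O(\lambda_{\lceil\Gamma\rceil}^n)$, and $\lambda_{\lceil\Gamma\rceil}\le\mu$.

(iii) $\Delta=\Gamma$. Choose $k_0$ so that the walk lies in $[0,\Gamma]$. The product equals

$$\frac{t\det W}{(W_{11}t+W_{12})(W_{21}t+W_{22})}\le\frac1{W_{11}W_{22}}.$$

Both $g_0$ and $g_\Gamma$ occur in $G$, so $G(0)$, $G(\infty)$ and their inverses are $O(n)$. These are the ratios of the entries within a column of $W^0$. Transposition gives the same bound within a row. Therefore $1/(W^0_{11}W^0_{22})=O(n^4)\|W^0\|^{-2}$.

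Altogether, $\limsup_{T\to0}A_n(T)=O(\mu^n+n^4B_n)$. Taking $n$-th roots and letting $n\to\infty$ proves (21).

Near $2J=MH$, the low temperature correlation length is thus a function of the single variable $w=e^{(MH-2J)/T}$. It equals $1/\log z_*$. By (18), $\Lambda_w(u)\to1/(1-u)$ as $w\to0$, so $\mu\to\lambda_{M+1}$. In the other direction, $\mu$ reaches $\lambda_M$ exactly at a finite $w\le\pi\sqrt{\kappa/6}$, provided $\kappa<\infty$. This is the rounded form of the jump.

## 3 Random field Ising models

In this section $w=1$, so that $K=\kappa$. Let $U_n(\cos\theta)=\sin((n+1)\theta)/\sin\theta$.

Suppose first that only $m=0,\pm1$ occur. Put $s=\sqrt{p_1p_{-1}}$ and $1/z=p_0+2sx$. Then $\det(1-zP_n)=(zs)^nU_n(x)$, and Cramer's rule gives

$$1-u=zs\,\frac{U_M(x)}{U_{M-1}(x)},\qquad \sqrt V=\frac{zs}{U_{M-1}(x)}.$$

At $z_0$ we have $x=\cos\frac\pi{M+1}$ and $U_{M-1}=1$. Hence

$$\kappa=\frac{s}{\lambda_M},\qquad \lambda_M=p_0+2s\cos\frac{\pi}{M+1}.\tag{23}$$

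### 3.1 Binary distribution

For $p_1=p$ and $p_{-1}=q$, we get $\kappa=1/(2\cos\frac\pi{M+1})$, independently of $p$. All three regimes occur:

$$\chi(l)\simeq C(l)\,(pq)^{l/2}\times\begin{cases}\left(\frac{3-\sqrt5}2\right)^l,&M=1,\\ 1/\log l,&M=2,\\ l^{-2}\left(2\cos\frac\pi{M+1}\right)^l,&M\ge3.\end{cases}\tag{24}$$

For $p=1/2$, the first line agrees with [4].

The amplitude can be evaluated for $M=2$ and $p=1/2$. After the action of $f$, the level is uniform on $\{0,1,2\}$. So $k_0=0,1,2$ have probabilities $\frac16,\frac13,\frac16$. The levels $0$ and $2$ are entered only from level $1$. The conditional law of $t$ is therefore the same at all three levels, and by symmetry it is invariant under $t\to1/t$.

Let $\Phi_n$ be the average of the weight in (8) over this law for $t$ and $t'$, summed over all $2^n$ words in $g_0$ and $g_2$. The walker alternates between the middle point and an end, so

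$$\chi(2n)=\tfrac89\,4^{-n}\Phi_n,\qquad \chi(2n+1)=\tfrac19\,4^{-n}(4\Phi_n+\Phi_{n+1}).$$

With $\alpha=[te_t]$ taken in the same law, Section 2.3 gives

$$\sum_{n\ge1}\Phi_nu^{n-1}=2\langle(1-u{\cal M}_u)^{-1}\alpha,\alpha\rangle_u .$$

At $u=1$ we have $\varphi_0=(1-e^{-x})/x$ and $\langle e_\tau,\varphi_0\rangle_1=1/(1+\tau)$. It follows that $\langle\varphi_0,\varphi_0\rangle_1=\log2$, $c=1/\log2$ and $\langle\alpha,\varphi_0\rangle_1=[t/(1+t)]=1/2$. The series thus behaves as $1/(2\delta\log(1/\delta))$, and $\Phi_n\simeq1/(2\log n)$. We conclude that

$$\chi(l)\simeq\frac{9-(-1)^l}{18}\,\frac{2^{-l}}{\log l}\qquad(J=H,\ p=\tfrac12).\tag{25}$$

### 3.2 Diluted symmetric binary distribution

For $p_{\pm1}=p/2$ and $p_0=q>0$, eq. (23) gives

$$\kappa=\frac{p}{2q+2p\cos\frac{\pi}{M+1}} .\tag{26}$$

This is less than one for every $M\ge2$. At $M=1$ there is a transition as the dilution varies:

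- for $p<2/3$, $\chi(l)\simeq Cq^l/l^2$;
- for $p=2/3$, $\chi(l)\simeq C\,3^{-l}/\log l$;
- for $p>2/3$, $\chi(l)\simeq Cz_*^{-l}$, where $pz_*\Lambda_1(qz_*)=2$.

### 3.3 Diluted symmetric exponential distribution

For any symmetric distribution, let $\phi_j$ be the Perron vector of $P_M$ with $\phi_0=1$. At $z_0$, and for $j\ge1$, it equals the generating function of the walks from $0$ to $j$ with no later contact with an end. Using $\phi_j=\phi_{M-1-j}$, we find

$$\kappa=z_0\sum_j\phi_jp_{M-j}=\frac{\sum_j\phi_jp_{j+1}}{\sum_j\phi_jp_j}.\tag{27}$$

In particular, $\kappa<1$ whenever $p_0>p_1\ge p_2\ge\dots$.

Now take $p_0=q>0$ and $p_m=\bar c\,\omega^{|m|}$ for $m\ne0$, with $\bar c=p(1-\omega)/(2\omega)$. Then

$$\kappa=\omega\left(1+\frac{\bar c-q}{\lambda_M}\right).\tag{28}$$

The eigenvalue $\lambda_M$ for this distribution is given in [5]. The third regime of (20) occurs precisely when $\lambda_M<p/2-\omega q/(1-\omega)$.

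## 4 Random bond Ising model

Let $0<p<1$ and $\Gamma\ge1$. Choose signs with $m_im_{i+1}=J_{i,i+1}/J$, taking $m_0$ at random. The substitution $\sigma_i\to m_i\sigma_i$ turns (2) into (1). The fields now form a Markov chain: the walker keeps its direction with probability $p$ and reverses it with probability $q$.

The substitution also multiplies the correlation by $m_0m_l$. In this section $\chi(l)$ therefore denotes the average *modulus* of the connected correlation of the RBIM.

Section 2 carries over with the following changes.

1. Runs of positive fields still occur with exponentially bounded waiting times, so the amplitudes have all moments.
2. The state of the walker includes its last step. Given $m_0$, the pair $(k_0,t)$ is independent of the later fields. Given $m_{l-1}$, the pair $(k',t')$ is independent of the earlier ones. The boundary averages merely acquire this extra index.
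3. An end can be reached from one direction only, and this holds at site $0$ too. Each end is thus a single state, and $u$ and $v_+=v_-=v$ remain scalars.
4. In Section 2.6, conditional and unconditional probabilities of a block of fields differ by bounded factors. These disappear in the $n$-th root.

Consequently $\chi(l)\simeq C(l)\lambda_L^l/l^2$ for non-integer $\Gamma$, and (20) and (21) hold. Here $\lambda_n$ is the Perron eigenvalue for this persistent walker on $n$ points, with $\lambda_1=0$.

To find $\lambda_n$, let $X_j$ and $Y_j$ be the weights of upward and downward steps along the edge $j=1,\dots,n-1$. They satisfy

$$\lambda X_j=pX_{j-1}+qY_j,\qquad \lambda Y_j=pY_{j+1}+qX_j,\qquad X_0=Y_n=0 .\tag{29}$$

Try $X_j=U_{j-1}(x)$ and $Y_j=X_{n-j}$. Both sides of the first equation obey the Chebyshev recursion in $j$, so it suffices to match them at $j=0$ and $j=1$. The second equation then follows by reflection. The result is

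$$q\,U_{n-1}(x)=p,\qquad \lambda_n=q\,U_{n-2}(x).\tag{30}$$

The largest root $x$ exceeds $\cos(\pi/n)$. It gives a positive vector, and hence the Perron eigenvalue, for every $p$.

At $p=1/2$, eq. (30) gives $\cos\frac\pi{n+1}$, as in [5]. For $p\to0$ it gives $1-p(1-\cos\frac\pi n)+O(p^2)$, and for $q\to0$ it gives $\lambda_n\simeq q^{1/(n-1)}$. These two limits correct eqs. (34) and (38) of [5]. As a check, on two points the walker must reverse at every step, so $\lambda_2=q$.

At $\Gamma=M$, put $\lambda=1/z$ and $x=(\lambda^2+p^2-q^2)/(2p\lambda)$. Consider walks started at $0$ and stopped at either end. Their generating functions obey the first equation of (29) for $2\le j\le M$ and the second for $1\le j<M$, with $\lambda X_1=q$ and $Y_M=0$. The solution has $Y_j\propto U_{M-1-j}(x)$. With $u=Y_1$ and $v=X_M$ it reads

$$u=\frac{q^2U_{M-2}}{N},\qquad v=\frac{pq}{N},\qquad N=\lambda(\lambda U_{M-2}-pU_{M-3}).\tag{31}$$

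For $M=1$ and $w=1$, this gives $\mu=q(3-\sqrt5)/2$.

For $M\ge2$, evaluating $v/u$ at $z_0$ gives $\kappa=p/\lambda_M=U_{M-1}(x)/U_{M-2}(x)$, where $x$ solves (30) with $n=M$. This ratio increases with $x$, and hence with $p$. It equals one at $x=\cos\frac\pi{2M-1}$. At every commensurate coupling with $M\ge2$ there is therefore a transition at

$$p_c(M)=\frac1{1+2\sin\frac{\pi}{4M-2}} .\tag{32}$$

The three lines of (20) hold for $p<p_c$, $p=p_c$ and $p>p_c$, in that order.

## 5 Discussion

The zero temperature correlation is a sum over surviving walkers, each weighted by an inverse squared number of ground states. At an incommensurate coupling this number grows linearly with distance. The survival probability then fixes the correlation length, as proposed in [4,5].

At a commensurate coupling, a walker that keeps crossing the interval produces exponentially many ground states, and its weight is exponentially reduced. The number $\kappa$ measures whether such walkers still dominate. If $\kappa<1$, one long stretch near a single end dominates instead. The threshold is exactly $\kappa=1$ because the Gauss transfer operator has leading eigenvalue one. The binary chain at $J=H$ sits at this threshold without any tuning, which explains the logarithm in (25).

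Some questions are left open. For the RBIM we have treated the modulus of the correlation; it bounds the signed average, but we have not excluded cancellations in the latter. Eq. (21) controls the correlation length at low temperature, but not the distance up to which the prefactors in (20) remain visible. Field distributions with a reducible walker matrix, and the full correlation $[\langle\sigma_0\sigma_l\rangle]$, are not covered.
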